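\documentclass{elsart}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\done}{\hfill$\square$}

\begin{document}
\begin{frontmatter}

\title{Almost-linear-time algorithm for driven elastic interfaces in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Variant Monte Carlo algorithm finds the exact depinning threshold of a
lattice string, but in higher dimensions each of its steps must choose among
exponentially many fronts. We prove that a single step is NP-hard in three
dimensions, and that the outcome of all the steps together can nevertheless be
computed in almost-linear time. For convex pair elasticity of any range and in
any dimension, this gives the critical force, a critical configuration and all
the avalanches of a force ramp, at a cost almost linear in the number of
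couplings times the height explored. A single--pin problem shows that the cost
is essentially optimal for short-range elasticity.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}

An elastic interface pulled through a random medium stays at rest, at zero
temperature, until the force $f$ exceeds a threshold $f_c$. Beyond it the
interface slides. Much of what is known about this depinning transition
\cite{kardar,wiese} has been tested on finite samples, in which the threshold
and the last pinned configuration are determined directly \cite{review}.

On a lattice, Rosso and Krauth showed that the dynamics must let many sites
move together \cite{rk01}. Their Variant Monte Carlo (VMC) algorithm always
moves a smallest unstable front. They proved that it obeys a lattice version of
Middleton's no-passing rule \cite{middleton}, and hence finds $f_c$
\cite{rk05}. A step inspects up to $\sim 2L^2$ fronts for a string of length
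$L$. In higher dimensions, or with long-range elasticity, there are
exponentially many fronts, and Refs.~\cite{rk01,rk05} single this out as the
limitation of the method. Such systems have been studied instead with
continuous heights, by iterating to a prescribed accuracy
\cite{rk02,review,kfr}.

Standard tools remove part of the difficulty. The front that lowers the energy
most is a minimum cut \cite{picard}. In a convex potential, the number of cuts
needed to relax the interface is of the order of its range of heights
\cite{ks}. In a random potential, however, each move may uncover just one new
unstable site, and the bound becomes one cut per site and per height. This is
quadratic in the number of sites, even with the fastest flow algorithms
\cite{ckl22,nearlinear}. We know of no better bound in the literature.

Here we remove the extra factor. Consider $N$ sites with $m$ couplings in all,
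in a potential of period $M$, and let $W$ be the largest width of a critical
configuration. For polynomially bounded integer data, we compute $f_c$ exactly
and deterministically in time
\begin{equation}
m^{1+o(1)}\,(M+W).
\label{main}
\end{equation}
For short-range elasticity $m=O(N)$. If the period is at least of the order of
the width, as in the usual finite-size scaling \cite{kbfr}, the time is
$(NM)^{1+o(1)}$, almost that needed to read the sample.

In section~\ref{vmc} we recall the VMC algorithm and show that its steps are
NP-hard. Section~\ref{stress} constructs an algorithm which reaches the same
final state without finding any front. In section~\ref{critical} we derive
(\ref{main}), with a sharper elementary version for strings, and in
section~\ref{pin} we obtain a lower bound from the single--pin problem. Running
times count arithmetic operations, comparisons and table look-ups.

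\section{Variant Monte Carlo Algorithm}
\label{vmc}

The sites are joined by an arbitrary set of bonds and carry integer heights
$h=\{h_i\}$. The energy is
\begin{equation}
E(h)=\sum_i\left[V(i,h_i)-fh_i\right]+\sum_{\langle ij\rangle}\phi_{ij}(h_i-h_j).
\label{energy}
\end{equation}
The functions $V$ and $\phi_{ij}$ take integer values, and
$\phi_{ij}(x)=\phi_{ji}(-x)$ is convex. Nothing is assumed about the statistics
of $V$. Inequalities between configurations are meant site by site.

We represent the substrate by an extra node $o$. Each site $i$ has an `arc'
$(i,j)$ to each of its neighbours and an arc $(i,o)$. Let $a_i$ be the number
of these arcs, $a(A)=\sum_{i\in A}a_i$ and $m=\sum_i a_i$. On the
$d$-dimensional hypercubic lattice, $m=(2d+1)N$. The costs of the arcs are
\begin{align}
c_{ij}(h)&=\phi_{ij}(h_i-h_j+1)-\phi_{ij}(h_i-h_j),\nonumber\\
c_{io}(h)&=V(i,h_i+1)-V(i,h_i).
\end{align}
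Let $\one_S$ be the indicator of a set $S$. On a bond, $c_{ij}$ is
non-decreasing in $h_i-h_j$, and
\begin{equation}
c_{ij}(h+\one_{\{j\}})=-c_{ji}(h).
\label{shift}
\end{equation}

A `front' is a non-empty set $S$ of sites. Moving it forward changes the energy
by
\begin{equation}
\delta_h(S)=E(h+\one_S)-E(h)=\sum_{i\in S,\ j\notin S}c_{ij}(h)-f|S| ,
\label{delta}
\end{equation}
where the sum includes $j=o$, and $\delta_h(\emptyset)=0$. The front is
`unstable' if $\delta_h(S)<0$. Since $\delta_h$ is additive over connected
components, a smallest unstable front is connected. We call $h$ `pinned' if it
has no unstable forward front. Backward fronts are defined with $h-\one_S$. The
VMC algorithm moves a smallest unstable front until none is left.

We first give the two theorems of Ref.~\cite{rk05} in the form that we need.

\begin{theorem}
\label{nopass}
Suppose that $\delta_h(S)<\delta_h(S')$ for every proper subset $S'$ of the
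front $S$, including $S'=\emptyset$. Then $h+\one_S\le g$ for every pinned
$g\ge h$. If $h$ has no unstable backward front, neither has $h+\one_S$.
\end{theorem}

Take any $g\ge h$ and any set $S$, and put $T=\{i\in S: g_i=h_i\}$. For
$i\in T$ and $j\notin S$ we have $c_{ij}(g)\le c_{ij}(h)$. For $i\in T$ and
$j\in S\setminus T$ we have $g_j\ge h_j+1$, so that $c_{ij}(g)\le-c_{ji}(h)$ by
(\ref{shift}). Summing over the arcs that leave $T$ gives
\begin{equation}
\delta_g(T)\le\delta_h(S)-\delta_h(S\setminus T).
\label{key}
\end{equation}
Under the hypothesis of the theorem, the right-hand side is negative unless $T$
is empty. This proves the first claim.

Convexity also gives $E(u)+E(v)\ge E(\max(u,v))+E(\min(u,v))$. For any set $B$,
take $u=h$ and $v=h+\one_S-\one_B$. Then
\[
E(v)-E(h+\one_S)\ge\left[\delta_h(S\setminus B)-\delta_h(S)\right]
+\left[E(h-\one_{B\setminus S})-E(h)\right]\ge0 ,
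\]
which is the second claim. \done

A smallest unstable forward front satisfies the hypothesis. Suppose that some
pinned configuration lies above the initial state $h^0$. Then forward VMC moves
stop at a pinned configuration which lies below all the others above $h^0$. We
denote this least pinned configuration by $h^*$. If $h^0$ is stable in the
backward direction, $h^*$ is also the final state of the two-sided algorithm.
From now on we consider only forward motion.

The next theorem shows that, unless $\mathrm{P}=\mathrm{NP}$, the VMC rule
itself has no efficient implementation.

\begin{theorem}
\label{hard}
On the cubic lattice with harmonic elasticity, finding a smallest unstable
front is NP-hard, even for a flat interface and a polynomially bounded
potential.
\end{theorem}

We reduce from the clique problem \cite{karp}. Take a graph with vertices
$1,\dots,n$ and an integer $3\le k\le n$. Use a periodic lattice of side
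$2n+2$, with $\phi(x)=Kx^2$, $K=2kn^2$, $f=0$ and $h=0$. Choose
$V(i,-1)=V(i,0)=0$ and $V(i,1)=w_i-6K$. No backward front is unstable, and
\[
\delta_h(S)=\sum_{i\in S}w_i-2K\times(\text{number of bonds inside }S).
\]

Represent the vertex $v$ by a tree of $P=4n-1$ sites. It consists of the row
$(x,2v,0)$, $2\le x\le2n$, the column $(2v,y,2)$, $2\le y\le2n$, and the root
$(2v,2v,1)$. Distinct trees are not adjacent. Represent an edge $u<v$ by the
`connector' $(2u,2v,1)$. It touches the trees of $u$ and $v$ at one site each,
and touches no other tree or connector.

On a tree, let $w_i$ be $K$ times the degree of $i$ in that tree, plus
$\alpha=k(k-1)-1$ at the root. On a connector let $w_i=4K-2k$, and on all other
sites let $w_i=13K$. For a set $S$ of tree sites and connectors,
$\delta_h(S)$ is the sum of the following terms:
\begin{itemize}
\item $K$ for each tree bond with just one end in $S$;
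\item $2K$ for each bond from a connector in $S$ to a tree site outside $S$;
\item $\alpha$ for each root in $S$, and $-2k$ for each connector in $S$.
\end{itemize}
Adding any other site raises $\delta_h$ by at least $K$. The negative terms
total less than $K$ in absolute value. An unstable front therefore consists of
$p\ge1$ whole trees and $q\le\binom p2$ connectors between them, and such a set
is unstable exactly when $2kq>\alpha p$. This inequality forces $p\ge k$ and
$q\ge\binom k2$, and it holds for a $k$-clique. Hence an unstable front of at
most $kP+\binom k2$ sites exists if and only if the graph has a $k$-clique.
\done

\section{Stress Algorithm}
\label{stress}

Since $h^*$ does not depend on the order of the moves, we may advance any
single site known to satisfy $h_i<h_i^*$. We identify such sites from a stress
field, which is updated as the interface moves. The natural measure of the work
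is the swept volume
\begin{equation}
\Omega=m+\sum_i a_i\,(h^*_i-h^0_i).
\end{equation}

\begin{theorem}
\label{relax}
Let $0\le h^0\le h^*\le H$, and let $f$ be rational. Suppose that $H$, the
numerator and denominator of $f$, and all $|c_{ij}(h)|$ with $0\le h\le H$ are
at most $m^{O(1)}$. Then a deterministic algorithm computes $h^*$ from $h^0$ in
time $\Omega\,m^{o(1)}$.
\end{theorem}

The proof takes the rest of this section. It uses the $\ell_1$ interior point
method and the data structure of Refs.~\cite{ckl22,bls,ckl24}. In
Ref.~\cite{ckl24} that method also serves to read strongly connected components
off a flow. The point to be established here is that one stress field can be
carried through the whole non-convex evolution, at a small cost per
displacement.

\subsection{Definition}

We first remove ties. Multiply $E$ by the denominator of $f$, so that $f$ is an
integer. With $b=m(2H+1)+1$, replace $E$ by
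\[
(N+1)\,b\,E+\sum_{\langle ij\rangle}(h_i-h_j)^2+b\sum_ih_i .
\]
For $0\le h\le H$, the last two terms contribute between $1$ and $(N+1)b-1$ to
the cost of any front. The same fronts are thus unstable as before. The new
energy has the form (\ref{energy}), and it satisfies
\begin{equation}
c_{ij}+c_{ji}\ge2\ \text{ on every bond},\qquad
\delta_{h^*}(T)\ge1\ \text{ for every front }T.
\label{margin}
\end{equation}
Let $U=m^{O(1)}$ bound $|f|$ and the new $|c_{ij}|$.

Besides $h$, the algorithm keeps a `stress' $\sigma_{ij}$ on each arc, with
$\sigma_{ji}=-\sigma_{ij}$ on bonds, and a `reserve' $r_i\ge0$ at each site.
They obey
\begin{equation}
\sum_j\sigma_{ij}=f-r_i,\qquad s_{ij}:=c_{ij}(h)-\sigma_{ij}>0 .
\label{balance}
\end{equation}
The reserve is the part of the force which has not yet been applied. We call
$s_{ij}$ the `slack' of the arc. Summing (\ref{balance}) over a set $S$ gives
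\begin{equation}
R(S):=\sum_{i\in S,\ j\notin S}s_{ij}=\delta_h(S)+\sum_{i\in S}r_i .
\label{R}
\end{equation}
For $y_i\ge0$ and $y_o=0$, and with $t_+=\max(t,0)$, define
\begin{equation}
\Phi(y)=\sum_{\text{arcs}}s_{ij}\,(y_i-y_j)_+
=\int_0^\infty R(\{i:y_i>\theta\})\,d\theta .
\label{Phi}
\end{equation}
By (\ref{R}), both $R$ and $\Phi$ depend only on $h$ and $r$. They do not
change when a circulation is added to $\sigma$.

We use this freedom to spread the slack. Set $\tau=1/(4m)$ and
$\eta=\tau/(5m)$, and define
\begin{equation}
\Psi=\sum_{\text{arcs}}\Big(-\ln s_{ij}+\frac{\eta}{s_{ij}}\Big),\qquad
\ell(s)=\frac1s+\frac{\eta}{s^2}.
\end{equation}
Write $\ell_{ij}=\ell(s_{ij})$ and $\ell_{oi}=0$, so that
$\partial\Psi/\partial\sigma_{ij}=\ell_{ij}-\ell_{ji}$. The stress is `centred'
if there are numbers $x_i$, with $x_o=0$, such that on every arc
\begin{equation}
\left|(x_i-x_j)-(\ell_{ij}-\ell_{ji})\right|\le\tfrac14(\ell_{ij}+\ell_{ji}).
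\label{centred}
\end{equation}
This is an approximate stationarity condition for $\Psi$ under circulations.
The $x_i$ appear only in the analysis.

To `anchor' a site $i$, we compute $f_i=f-\sum_{j\ne o}\sigma_{ij}$ and set
$\sigma_{io}=\min(f_i,c_{io}-1)$ and $r_i=f_i-\sigma_{io}$. This enforces
(\ref{balance}) at $i$, with $s_{io}\ge1$.

The algorithm starts from $h=h^0$, with $\sigma_{ij}=(c_{ij}-c_{ji})/2$ on the
bonds and all sites anchored. All slacks are then at least $1$. It repeats the
following steps.
\begin{enumerate}
\item \emph{Centre.} Add circulations to $\sigma$ until it is centred
(section~\ref{centring}). Stop if all reserves vanish. Otherwise choose a site
$i$ with $r_i>0$.
\item \emph{Load}, if $s_{io}\ge\tau$. Transfer the amount
$\min(r_i,s_{io}/2)$ from $r_i$ to $\sigma_{io}$.
\item \emph{Move}, if instead $s_{io}<\tau$. For each neighbour $j$, increase
$\sigma_{ij}$ and $r_j$ by $s_{ij}+\tau$. Then increase $h_i$ by one and anchor
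$i$.
\end{enumerate}
Each step preserves (\ref{balance}). In particular, after a move at $i$,
Eqs.~(\ref{shift}) and (\ref{margin}) give
\begin{equation}
s_{ji}=\tau,\qquad s_{ij}\ge2-\tau,\qquad s_{io}\ge1
\label{aftermove}
\end{equation}
for each neighbour $j$, and no other slack has changed.

Every slack altered by a load or a move ends up at least $\tau/2$. The value of
$R(S)$ changes only if such an arc leaves $S$. By induction,
\begin{equation}
R(S)\ge\tau/2\quad\text{for every front }S\text{, at all times.}
\label{Rmin}
\end{equation}

\subsection{No-passing property}

\begin{lemma}
\label{lcentre}
If the stress is centred, all slacks are at least $\eta$, and
\begin{equation}
s_{io}\,x_i\ge\tfrac34,\qquad s_{ij}\,(x_i-x_j)_+\le\tfrac52
\label{xbounds}
\end{equation}
for all sites and all arcs.
\end{lemma}

Condition (\ref{centred}) gives $x_i\ge\frac34\ell_{io}>0$, which implies the
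first inequality. It also gives $x_i-x_j\le\frac54\ell_{ij}$.

Let $s$ be the smallest slack, attained on the arc $(i,j)$. To show that
$s\ge\eta$, we may assume $s\le\frac14$. If $j=o$, then
$x_i\ge\frac34\ell(s)$. Otherwise $s_{ji}\ge2-s\ge7s$, so that
$\ell_{ji}\le\ell(s)/7$ and
$x_i\ge x_i-x_j\ge(\frac34-\frac5{28})\ell(s)$. In both cases
$x_i\ge\ell(s)/2$. Since $t\ell(t)=1+\eta/t$ is decreasing, (\ref{Phi}) and
(\ref{Rmin}) yield
\[
\frac\tau2\cdot\frac{\ell(s)}2\le\Phi(x)\le\frac54\,m\,s\,\ell(s).
\]
Thus $s\ge\tau/(5m)=\eta$. It follows that $s_{ij}\ell_{ij}\le2$ on every arc,
which gives the second inequality. \done

We now show that the algorithm never passes $h^*$. Suppose that $h\le h^*$ and
that site $i$ is about to move. Then $x_i>3/(4\tau)=3m$, while
$\Phi(x)\le5m/2$. By (\ref{Phi}), some level set $S$ of $x$ contains $i$ and
has $R(S)<1$. Apply (\ref{key}) with $g=h^*$ and $T=\{j\in S:h_j=h_j^*\}$:
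\[
\delta_{h^*}(T)\le R(S)-R(S\setminus T)-\sum_{j\in T}r_j<1 .
\]
By (\ref{margin}), $T$ is empty. Hence $h_i<h^*_i$, and the move preserves
$h\le h^*$.

When the algorithm stops, $\delta_h(S)=R(S)>0$ for all fronts. The final state
is then pinned and lies between $h^0$ and $h^*$, so it equals $h^*$.

We also note that all slacks stay below some $Q=m^{O(1)}$. On bonds,
$|\sigma_{ij}|\le U$ and $s_{ij}\le2U$. A reserve is $O(mU)$ after anchoring,
and it grows by at most $2U+1$ at each of at most $mH$ moves of neighbours.
Eq.~(\ref{balance}) then bounds $s_{io}$.

\subsection{Number of loads}

Put $Y=1/\tau$, and consider
\begin{equation}
G=\min_{0<y_i\le Y}\Big[\Phi(y)-\sum_ia_i\ln y_i\Big].
\label{G}
\end{equation}
The minimum is attained, and centring leaves it unchanged. Without the cap $Y$,
this is dual to the problem of sharing the slack fairly among the sites
\cite{fujishige}. A fair allocation was used in a similar way, to bound the
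total work of an online algorithm, in Ref.~\cite{bhr}. We need to compare the
minimizer with an approximately centred stress, which we do by a
region-growing argument.

\begin{lemma}
\label{lfair}
If the stress is centred, a minimizer $y$ of (\ref{G}) satisfies
$y_i\ge\min(x_i,Y)/Z$ at every site, where $Z=6+5\log_2m$.
\end{lemma}

Let $\bar x_i=\min(x_i,Y)$ and $z_i=\bar x_i/y_i$. The second inequality in
(\ref{xbounds}) remains true for $\bar x$. For $\theta\ge1$, put
$A_\theta=\{i:z_i>\theta\}$ and $u=\max(y,\bar x/\theta)$, so that $u\le Y$.

On an arc $(i,j)$ with $i\notin A_\theta$ we have
$(u_i-u_j)_+\le(y_i-y_j)_+$. If $i\in A_\theta$, we have
$(u_i-u_j)_+\le(\bar x_i-\bar x_j)_+/\theta$. Therefore
\[
\Phi(u)-\Phi(y)\le\frac{5}{2\theta}\,a(A_\theta).
\]
The bracket in (\ref{G}) cannot decrease as we go from $y$ towards $u$. Since
$\Phi$ is convex, this implies
\[
\sum_ia_i\,\frac{u_i-y_i}{y_i}\le\Phi(u)-\Phi(y).
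\]
Combining the two inequalities and multiplying by $\theta$, we find
\begin{equation}
5\,a(A_{\theta+5})\le\sum_ia_i\,(z_i-\theta)_+\le\tfrac52\,a(A_\theta).
\end{equation}
So $a(A_\theta)$ is at least halved whenever $\theta$ grows by $5$. As
$a(A_1)\le m$, the set $A_Z$ is empty. \done

We can now follow $G$ through the run. Initially $G\le m+m\ln Q$, as one sees
by taking $y_i=1/Q$. At all times $G\ge-m\ln Y$.

A load of size $t$ at $i$ lowers $\Phi(y)$ by $ty_i$, so it never raises $G$.
Call the load `full' if $t=s_{io}/2$. Since $s_{io}x_i\ge\frac34$ and
$s_{io}Y\ge1$, Lemma~\ref{lfair} shows that a full load lowers $G$ by at least
$3/(8Z)$.

For a move at $i$, take the previous minimizer and replace $y_i$ by $1/Q$.
After the move, each arc leaving $i$ contributes at most $1$ to $\Phi$. By
(\ref{aftermove}), each arc entering $i$ contributes at most $\tau Y=1$. The
other terms of $\Phi$ are unchanged. Thus $G$ rises by at most
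$a_i(2+\ln QY)=O(a_i\log m)$.

It follows that there are $O(\Omega\log^2m)$ full loads. Every other load
empties a reserve. A reserve becomes positive only at the start or during a
move, and a move at $i$ affects $a_i$ reserves. There are therefore at most
$\Omega$ loads which are not full.

\subsection{Cost of centring}
\label{centring}

We rely on the following result of Chen, Kyng, Liu, Meierhans and Probst
Gutenberg \cite[Sec.~3]{ckl24}. Consider a graph with at most $m$ oriented
edges. They carry lengths $m^{-O(1)}\le\lambda_e\le m^{O(1)}$ and gradients
$|\gamma_e|\le m^{O(1)}$. Write $\|\Delta\|=\sum_e\lambda_e|\Delta_e|$. There
is a number $\kappa=m^{-o(1)}$, which we may take below $1/8$, and a
deterministic data structure which stores a flow and, for given $\epsilon$ and
$\Gamma\le\kappa\epsilon$, supports three operations.
\begin{enumerate}
\item[(a)] Read the flow on an edge.
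\item[(b)] `Refresh' an edge, giving it a new length and gradient.
\item[(c)] Either certify that $\gamma\cdot\Delta\ge-\|\Delta\|/8$ for all
circulations $\Delta$, or add to the flow a circulation with
$\gamma\cdot\Delta=-\Gamma$ and $\|\Delta\|\le\Gamma/\kappa$. In the second
case, report a list containing every edge whose flow has changed by more than
$\epsilon/\lambda_e$ since it was last refreshed or reported.
\end{enumerate}
Any $t$ operations take time $(m+t)\,m^{o(1)}$, including the reports. This is
their fully dynamic min-ratio cycle structure, with the flow stored and
monitored by dynamic trees as in Refs.~\cite{ckl22,ckl24}. Rebuilding it every
$m$ operations makes the bound valid for all $t$.

We take one edge for each bond and one for each arc $(i,o)$, with
$\epsilon=\kappa/6$ and $\Gamma=\kappa\epsilon$. When an edge $e=(i,j)$ is
refreshed, we set $\lambda_e=\ell_{ij}+\ell_{ji}$ and
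$\gamma_e=\ell_{ij}-\ell_{ji}$, using the current slacks. We refresh every
reported edge and every edge altered by a load or a move. The changes of
$\sigma$ made by loads and moves are stored separately, as offsets to the flow.
Centring consists of repeating (c) until it returns a certificate.

A circulation added in (c) has $\|\Delta\|\le\epsilon$. Along the segment from
$\sigma$ to $\sigma+\Delta$, each slack $s$ thus differs from its value
$\hat s$ at the last refresh by at most
$2\epsilon/\ell(\hat s)\le2\epsilon\hat s$. In particular it stays positive.
The derivative of $1/\ell(s)=s^2/(s+\eta)$ lies in $[0,1]$, so that
\begin{equation}
|\ell(s)-\ell(\hat s)|\le3\epsilon\,\ell(\hat s).
\label{stable}
\end{equation}
Hence the true gradient of $\Psi$ on each edge is within $3\epsilon\lambda_e$
of $\gamma_e$. The circulation therefore lowers $\Psi$ by at least
$\Gamma-3\epsilon\Gamma/\kappa=\Gamma/2$.

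Suppose instead that (c) returns a certificate. Give the two directions of each
edge the costs $\pm\gamma_e+\lambda_e/8$. No cycle has negative cost, so
shortest paths provide potentials with $x_o=0$ and
$|x_i-x_j-\gamma_e|\le\lambda_e/8$. Now use (\ref{stable}) with
$3\epsilon\le1/16$. The left-hand side of (\ref{centred}) is at most
$3\lambda_e/16$, and $\ell_{ij}+\ell_{ji}\ge15\lambda_e/16$. The stress is thus
centred.

The lengths remain in the required range. At the start of each centring all
slacks are at least $\eta$, by Lemma~\ref{lcentre} and because loads and moves
create no slack below $\tau/2$. Then $\Psi=O(m\log m)$, and centring only
lowers $\Psi$. Every slack satisfies $\eta/s\le\Psi+m\ln Q$, which gives
$m^{-O(1)}\le s\le Q$ throughout.

It remains to count the operations. Initially $\Psi\le m$, and always
$\Psi\ge-m\ln Q$. A load raises $\Psi$ by at most $\ln2+\eta/\tau<1$. By
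(\ref{aftermove}), a move at $i$ raises it by $O(a_i\log m)$. The total
increase is $O(\Omega\log^2m)$, so the number of circulations is
$O(\Gamma^{-1}\Omega\log^2m)=\Omega\,m^{o(1)}$. There is one certificate for
each load or move, and a final one. A load reads and refreshes one edge, and a
move at $i$ reads and refreshes $a_i$ edges. The total time is
$\Omega\,m^{o(1)}$, and Theorem~\ref{relax} is proved. \done

\section{Critical force}
\label{critical}

Now let $V(i,y+M)=V(i,y)$, let the bonds form a connected graph, and let the
$\phi_{ij}$ be bounded below. As in Ref.~\cite{rk05}, the depinning force of a
configuration and the critical force of the sample are
\begin{equation}
f_d(h)=\min_S\frac1{|S|}\sum_{i\in S,\ j\notin S}c_{ij}(h),\qquad
f_c=\max_hf_d(h).
\end{equation}
A configuration is pinned exactly when $f\le f_d(h)$. Each $f_d(h)$ is a
fraction with denominator at most $N$. Taking for $S$ the whole interface shows
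that it is at most the largest increment of $V$, so the maximum exists. A
ground state at $f=0$ is pinned, so $f_c\ge0$.

We call $h$ `critical' if $f_d(h)=f_c$, and we let $W$ be the largest value of
$\max_ih_i-\min_ih_i$ among critical configurations. For $0\le f\le f_c$, let
$h^*(f)$ be the least pinned configuration above $h=0$. Its jumps are the
avalanches of a slow force ramp.

We assume that $M$, $W$ and the increments of $V$ are at most $m^{O(1)}$, and
that the increments of $\phi_{ij}$ at $x$ are at most $(m+|x|)^{O(1)}$. For
strictly convex elasticity, such as the harmonic or the quartic one, the bound
on $W$ is automatic. Indeed, let $U_0$ bound the arc costs of all flat
configurations. Suppose that a critical configuration has $h_j-h_i=x>0$ on some
bond. The front $S=\{l:h_l\le h_i\}$ then has $0\le\delta_h(S)\le mU_0-x$, so
that $W\le NmU_0$.

\begin{theorem}
\label{fc}
The critical force, a critical configuration and all the jumps of $h^*(f)$ can
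be computed exactly in time $m^{1+o(1)}(M+W)$. The width $W$ need not be known
in advance.
\end{theorem}

To test a force $f$, we place a wall at a height $H\ge M$. This means that we
raise $V(i,H+1)$, by a polynomial amount, until every front containing a site
at height $H$ is stable for $0\le h\le H$. The flat configuration at $H$ is now
pinned. Starting from $0$, Theorem~\ref{relax} returns in time $m^{1+o(1)}H$ a
configuration $h\le H$ with no unstable front away from the wall.

The VMC moves leading to $h$ avoid the wall, so Theorem~\ref{nopass} applies to
them in the original sample. Thus $h$ lies below every pinned $g\ge0$ of that
sample. Two outcomes are conclusive.
\begin{enumerate}
\item[(i)] If $\max h<H$, then $h$ is pinned in the original sample. Hence
$f\le f_c$ and $h=h^*(f)$.
\item[(ii)] If $\min h\ge M$, then $f>f_c$. Otherwise a critical configuration,
translated so that $0\le\min g<M$, would lie above $h$.
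\end{enumerate}

One of the two occurs as soon as $H\ge2(M+W)$. For $f\le f_c$, the translated
configuration just used gives $\max h<M+W$, which is (i). For $f>f_c$, suppose
that $\min h<M$. Choose a critical $g$ with $M+W\le\min g<2M+W$, so that
$\max g<H$, and put $u=\min(h,g)$.

We claim that $u$ is pinned at $f_c$. If not, let $S$ be a smallest unstable
front of $u$ at that force. By Theorem~\ref{nopass}, $u<g$ on $S$. Hence
$u=h<H$ on $S$, and (\ref{key}) gives $\delta_h(S)\le\delta_u(S)<0$. So $S$ is
an unstable front of $h$ away from the wall, at $f_c$ and therefore at $f$.
This is impossible.

Thus $u$ is critical, and $\max u<M+W\le\min g$. It follows that $u=h$. Then
$h$ does not touch the wall and is pinned at $f>f_c$, a contradiction.

We start with $H=M$ and double $H$ after each inconclusive test. Every force is
then decided in time $m^{1+o(1)}(M+W)$. Take a grid of forces with spacing
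$1/(2N^2)$. Bisection finds the last grid point $f^-\le f_c$ in $O(\log m)$
tests. Distinct fractions with denominators at most $N$ differ by at least
$1/N^2$, so $f_c$ is the only such fraction in its grid cell. Since
$f^-\le f_d(h^*(f^-))\le f_c$, the configuration $h^*(f^-)$ is critical.

For the avalanches we use the divide-and-conquer scheme familiar from
parametric minimum cuts \cite{ggt,hochbaum}. The function $h^*(f)$ is
non-decreasing. It jumps only just above values of $f_d$, hence at most once
per grid cell. It is therefore enough to find its changes on the grid.

Suppose that $h^*(f_1)$ and $h^*(f_2)$ are known, and let $A$ be the set on
which they differ. If $A$ is empty, we discard the interval. Otherwise let $f$
be a middle grid point. Forward VMC moves at force $f$ lead from $h^*(f_1)$ to
$h^*(f)$ and stay below $h^*(f_2)$. We may thus freeze the sites outside $A$
and absorb their bonds into $V$. We then recurse on the two halves, keeping only
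the heights on $A$ and on its neighbours.

There are $O(\log m)$ levels of recursion. On one level the displacements
telescope, so the swept volumes add up to $O(m(M+W))$. We solve all the
subproblems of a level as a single disconnected instance of
Theorem~\ref{relax}, absorbing their forces into $V$. If necessary we pad this
instance to $m$ arcs with isolated pinned sites, so that its data are
polynomial in its size. Each level costs $m^{1+o(1)}(M+W)$. \done

For strings, the data structure can be dispensed with.

\begin{theorem}
\label{string}
For a periodic string of $L$ sites with nearest-neighbour bonds, $h^*$ can be
computed in time $O(L+L\max_i(h_i^*-h_i^0))$. Under the assumptions of
Theorem~\ref{fc}, $f_c$ can be computed in time $O(L(M+W)\log L)$.
\end{theorem}

Number the sites $0,\dots,L-1$ around the ring, and first hold site $0$ fixed.
We scan $q=1,\dots,L-1$ with the maximum-subarray recursion \cite{bentley}
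\[
A_0=\infty,\qquad A_q=\min(A_{q-1},c_{q,q-1})+c_{qo}-f .
\]
The cheapest interval ending at $q$ costs $A_q+c_{q,q+1}$. At the first $q$ for
which this is negative, we walk left to the largest $p$ such that $[p,q]$ is
unstable. No proper subset of $[p,q]$ is unstable, so Theorem~\ref{nopass}
allows us to move it.

The move affects neither $A_1,\dots,A_{p-1}$ nor the tests made before $p-1$.
We resume the scan at $\max(1,p-1)$. The walk and the retreat cost $O(q-p+1)$,
so a complete scan costs $O(L)$ plus a constant per displaced site. When it
ends, every front that avoids site $0$ is stable.

Next, among the connected fronts containing site $0$, we find one of least
cost, breaking ties in favour of fewer sites. Its complement is empty or an
interval, so the same kind of recursion finds it in time $O(L)$. If this front
is stable, the string is pinned. Otherwise it satisfies the hypothesis of
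Theorem~\ref{nopass}. Indeed, in any proper subset the component of site $0$,
if present, costs strictly more, and the other components are stable. We move
the front and start a new scan.

Each new scan follows an advance of site $0$, which proves the first bound. The
second follows from the bisection in the proof of Theorem~\ref{fc}. \done

\section{Single--pin problem}
\label{pin}

A single pin shows how much of this work is unavoidable. Take a connected
sample with $M\ge2$, in which each $\phi_{ij}$ has its unique minimum at $0$.
For $V=0$ the critical force vanishes. Now set $V(i,y)=-1$ at one site and one
height modulo $M$.

The front made of all the sites shows that $f_c\le1/N$. For the flat
configuration through the pin, the arcs leaving any front cost at least $1$,
since the front either cuts a bond or contains the pinned site. Hence
$f_c=1/N$ exactly. In both samples the critical configurations are flat. If one
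were not, the set $S$ of its lowest sites would gain at least $1$ from the
bonds. It would pay nothing to the potential in the clean sample, and at most
$1-|S|/N$ to the potential and the force in the pinned one. Thus $W=0$.

An algorithm for $f_c$ must therefore distinguish the clean sample from each of
the $NM$ single--pin samples. If it is deterministic, it reads all $NM$ values
of the clean potential. If it is randomized, with error at most $1/3$, it reads
each value with probability at least $1/3$. For short-range elasticity and
$W=O(M)$, Theorem~\ref{fc} is thus optimal up to the factor $N^{o(1)}$, and
Theorem~\ref{string} up to the factor $\log L$.

The example also shows where the non-locality of the problem resides. Just
above $f_c$, the only unstable front of the flat configuration through the pin
is the whole interface. The stress algorithm still advances one site at a time,
because the stress carries the force on all $N$ sites to the pin. Collective
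depinning thus costs hardly more, asymptotically, than displacing the sites one
by one. The factor $m^{o(1)}$ of the present data structures is large, however,
and we have not implemented the method. It remains open whether the width $W$
can be removed from (\ref{main}), and whether Theorem~\ref{hard} holds on the
square lattice.

\begin{thebibliography}{99}

\bibitem{kardar} M.~Kardar, Phys. Rep. 301 (1998) 85.

\bibitem{wiese} K.~J.~Wiese, Rep. Prog. Phys. 85 (2022) 086502.

\bibitem{review} E.~E.~Ferrero, S.~Bustingorry, A.~B.~Kolton, A.~Rosso,
C. R. Physique 14 (2013) 641; arXiv:1304.0119.

\bibitem{rk01} A.~Rosso, W.~Krauth, Phys. Rev. B 65 (2001) 012202;
arXiv:cond-mat/0102017.

\bibitem{middleton} A.~A.~Middleton, Phys. Rev. Lett. 68 (1992) 670.

\bibitem{rk05} A.~Rosso, W.~Krauth, Variant Monte Carlo algorithm for driven
elastic strings in random media, arXiv:cond-mat/0503133.

\bibitem{rk02} A.~Rosso, W.~Krauth, Phys. Rev. E 65 (2002) 025101(R).

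\bibitem{kfr} A.~B.~Kolton, E.~E.~Ferrero, A.~Rosso, Depinning free of the
elastic approximation, arXiv:2306.13415.

\bibitem{picard} J.-C.~Picard, H.~D.~Ratliff, Networks 5 (1975) 357.

\bibitem{ks} V.~Kolmogorov, A.~Shioura, Discrete Optim. 6 (2009) 378.

\bibitem{ckl22} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg,
S.~Sachdeva, Maximum flow and minimum-cost flow in almost-linear time,
FOCS 2022; arXiv:2203.00671.

\bibitem{nearlinear} Maximum flow and minimum-cost flow in near-linear time,
preprint, arXiv:2612.21496.

\bibitem{kbfr} A.~B.~Kolton, S.~Bustingorry, E.~E.~Ferrero, A.~Rosso,
J. Stat. Mech. (2013) P12004; arXiv:1308.4329.

\bibitem{karp} R.~M.~Karp, in: Complexity of Computer Computations, Plenum,
New York, 1972, p.~85.

\bibitem{bls} J.~van den Brand, Y.~P.~Liu, A.~Sidford, Dynamic maxflow via
dynamic interior point methods, STOC 2023; arXiv:2212.06315.

\bibitem{ckl24} L.~Chen, R.~Kyng, Y.~P.~Liu, S.~Meierhans, M.~Probst Gutenberg,
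Almost-linear time algorithms for incremental graphs: cycle detection, SCCs,
$s$-$t$ shortest path, and minimum-cost flow, STOC 2024; arXiv:2311.18295.

\bibitem{fujishige} S.~Fujishige, Math. Oper. Res. 5 (1980) 186.

\bibitem{bhr} A.~Bernstein, J.~Holm, E.~Rotenberg, J. ACM 66 (2019) 37.

\bibitem{ggt} G.~Gallo, M.~D.~Grigoriadis, R.~E.~Tarjan, SIAM J. Comput. 18
(1989) 30.

\bibitem{hochbaum} D.~S.~Hochbaum, J. ACM 48 (2001) 686.

\bibitem{bentley} J.~Bentley, Commun. ACM 27 (1984) 865.

\end{thebibliography}
\end{document}
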